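\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\li}{\textnormal{li}}

\begin{document}

\title{The prime number graph near a typical prime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
McNew showed that the Riemann hypothesis, which is now a theorem, gives at least $x^{1/4+o(1)}$ convex primes up to $x$; these are the primes $p_n$ for which $(n,p_n)$ is a vertex of the convex hull of the prime number graph. Computations of Tutaj had pointed to a true exponent near $0.2886$. We rule this out by proving the lower bound $\gg x^{1/3}/\log^2x$, which is within one logarithm of the order that a Brownian model predicts. We also show that the least number of lines covering the first $n$ points of the graph lies between $n^{1/2+o(1)}$ and $n^{5/6+o(1)}$. Finally, we settle a 1977 problem of Erd\H os by proving that $\sum_{q<p}1/(p-q)$, with $q$ running over primes, has mean square $1$ over the primes~$p$. All three results follow from a bound for the quadratic variation of $\pi(x)-\li(x)$.
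\end{abstract}

\maketitle

\section{Introduction}

In 1979 Pomerance~\cite{Po} observed that inequalities among the primes $p_1<p_2<\cdots$ can be read off from the geometry of the \emph{prime number graph}, the set of lattice points $(n,p_n)$. The convex hull of this set has infinitely many vertices, and at each of them
\begin{equation}\label{eq:midpoint}
2p_n<p_{n-i}+p_{n+i}\qquad(0<i<n).
\end{equation}
Applied to the points $(n,\log p_n)$, the same reasoning proved Selfridge's conjecture that there are infinitely many $n$ with
\begin{equation}\label{eq:good}
p_n^2>p_{n-i}\,p_{n+i}\qquad(0<i<n).
\end{equation}
(See \cite[\S A14]{Guy} for related questions.) A prime at a vertex of the first hull is called \textbf{convex}, and a prime at a vertex of the second is called \textbf{log-convex}.

Let $C(x)$ denote the number of convex primes up to $x$. Tutaj~\cite{Tu} raised the problem of finding the exponent
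\begin{equation}\label{eq:alpha}
\alpha:=\inf\{\beta>0\colon C(x)=o(x^\beta)\}.
\end{equation}
The first $2200$ convex primes gave him a value close to $\gamma/2=0.2886\ldots$, where $\gamma$ is Euler's constant, although he allowed that the agreement might be an accident. McNew~\cite{Mc} then proved that
\begin{equation}\label{eq:mcnew}
\frac{x^{1/4}}{(\log x)^{3/2}}\ll C(x)\ll\frac{x^{2/3}}{(\log x)^{2/3}},
\end{equation}
assuming the Riemann hypothesis (RH) for the lower bound. That bound comes from playing the curvature of $\li(x)$ against von Koch's estimate
\begin{equation}\label{eq:koch}
E(x):=\pi(x)-\li(x)\ll\sqrt x\log x.
\end{equation}

Our starting point is that \eqref{eq:koch} describes the worst case, whereas the number of vertices is governed by the typical case. A long edge of the hull forces a large swing of $E$, and a mean square theorem of Selberg leaves room for only a few large swings. We make this precise in Theorem~\ref{thm:key}, and deduce that
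\[
C(x)\gg\frac{x^{1/3}}{\log^2x}
\]
(see Theorem~\ref{thm:convex}). Thus $\alpha\ge1/3$, and the value suggested by the tables is wrong. A similar bound holds for the log-convex primes (see Theorem~\ref{thm:logconvex}). We expect that $\alpha=1/3$, for reasons given in Section~\ref{sec:other}, but we do not prove this: the upper bound in \eqref{eq:mcnew} is not improved here.

Theorem~\ref{thm:key} also says that, as seen from a typical prime, $E$ obeys a square-root law at all distances at once. With its help we narrow from both sides the range for the number of lines needed to cover the prime number graph (see Theorem~\ref{thm:lines}), and we prove an asymptotic formula that Erd\H os left open (see Theorem~\ref{thm:erdos}).

Finally, a word on hypotheses. In November 2026 RH was proved by Alp\"oge, working with Claude, and the proof was formally verified; see \cite{Al} and the exposition~\cite{Ba}. We therefore state our theorems unconditionally. We use RH only through \eqref{eq:koch} and \eqref{eq:selberg}, and the earlier bounds with which we compare ours are those available under RH.

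\section{A key result}

Throughout, $p$ and $q$ denote primes and $X$ is a sufficiently large real number. We write $|U|$ for the measure of a set $U$ of real numbers, and $E(I):=E(y)-E(x)$ for an interval $I=(x,y]$. Given $\lambda\ge1$, we say that a prime $p\in[X,2X]$ is \textbf{$\lambda$-regular} if
\begin{equation}\label{eq:regular}
|E(y)-E(p)|\le\lambda\,|y-p|^{1/2}\log X
\quad\text{for all } y\in[X/2,3X]\text{ with }|y-p|\ge1.
\end{equation}

\begin{theorem}\label{thm:key}
The following estimates hold with absolute implied constants.
\begin{enumerate}
\item[(a)] For every finite family $\mathcal I$ of pairwise disjoint intervals $(x,y]\subset[X/2,3X]$,
\[
\sum_{I\in\mathcal I}E(I)^2\ll X\log^2X.
\]
\item[(b)] For every $\lambda\ge1$, the number of primes in $[X,2X]$ that are not $\lambda$-regular is
\[
\ll\frac{X}{\lambda^2\log X}.
\]
\end{enumerate}
\end{theorem}

\noindent
The bound for the whole sum in (a) is the bound that \eqref{eq:koch} gives for a single term. It is important that the intervals may have unrelated lengths and may be chosen after looking at the primes, since the edges of a convex hull are chosen in just this way.

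\begin{theorem}\label{thm:convex}
Let $e_1<e_2<\cdots$ be the convex primes. Then
\begin{equation}\label{eq:fourth}
\sum_{e_k\le X}(e_{k+1}-e_k)^4\ll X^3\log^6X,
\end{equation}
and the interval $[X,2X]$ contains $\gg X^{1/3}/\log^2X$ convex primes. In particular, the exponent defined in \eqref{eq:alpha} satisfies $\alpha\ge1/3>\gamma/2$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:convex} via Theorem~\ref{thm:key}]
As in \cite{Mc,Tu}, we compare an edge of the hull with the graph of $\li$. Let $a<b$ be consecutive convex primes, and put $m=(a+b)/2$. Every point $(p,\pi(p))$ lies on or below the line through $(a,\pi(a))$ and $(b,\pi(b))$. This line has positive slope, so the same is true of $(m,\pi(m))$; that is, $2\pi(m)\le\pi(a)+\pi(b)$. On the other hand, $-\li''(t)=1/(t\log^2t)\ge1/(b\log^2b)$ on $[a,b]$, and so
\[
2\,\li(m)-\li(a)-\li(b)\ge\frac{(b-a)^2}{4b\log^2b}.
\]
Together these inequalities give
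\begin{equation}\label{eq:edge}
\frac{(b-a)^2}{4b\log^2b}\le E\big((m,b]\big)-E\big((a,m]\big).
\end{equation}
By \eqref{eq:koch} it follows that $b-a\ll b^{3/4}(\log b)^{3/2}$. Hence every such interval $[a,b]$ that meets $[X,2X]$ is contained in $[X/2,3X]$.

Let $N$ be the number of intervals $[a,b]$ that meet $[X,2X]$. Their $2N$ halves $(a,m]$ and $(m,b]$ are pairwise disjoint. Squaring \eqref{eq:edge} and applying Theorem~\ref{thm:key}(a), we obtain
\[
\sum(b-a)^4\ll X^2\log^4X\cdot X\log^2X=X^3\log^6X,
\]
where the sum is over these $N$ intervals. A dyadic summation gives \eqref{eq:fourth}. Since the $N$ intervals cover $[X,2X]$, H\"older's inequality yields
\[
X\le\sum(b-a)\ll N^{3/4}\big(X^3\log^6X\big)^{1/4}.
\]
Therefore $N\gg X^{1/3}/\log^2X$, and $[X,2X]$ contains $N-1$ convex primes.
\end{proof}

The second hull is treated in the same way, with a slightly better power of the logarithm.

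\begin{theorem}\label{thm:logconvex}
The interval $[X,2X]$ contains $\gg X^{1/3}/(\log X)^{4/3}$ log-convex primes.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:logconvex} via Theorem~\ref{thm:key}]
Let $a<b$ be large consecutive log-convex primes, and put $m=\sqrt{ab}$ and $s=\frac12\log(b/a)$. Let $A$ be the increasing affine function with $A(\log a)=\pi(a)$ and $A(\log b)=\pi(b)$. By the definition of the hull, $\pi(q)\ge A(\log q)$ for every prime $q$. Taking for $q$ the least prime with $q\ge m$, we find that
\[
\pi(m)+1\ge A(\log m)=\tfrac12\big(\pi(a)+\pi(b)\big).
\]
The function $g(t)=\li(e^t)$ has $g''(t)=e^t(t-1)/t^2$, which is positive for $t>1$. With $r=\min\{s,1\}$ we thus have
\[
\li(a)+\li(b)-2\,\li(m)=\int_{-s}^s(s-|t|)\,g''(\log m+t)\,dt\gg\frac{r^2b}{\log b},
\]
on keeping only the range $s-r\le t\le s$. Consequently
\begin{equation}\label{eq:logedge}
\frac{r^2b}{\log b}\ll1+\big|E\big((a,m]\big)\big|+\big|E\big((m,b]\big)\big|.
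\end{equation}
By \eqref{eq:koch} this forces $r\to0$ as $b\to\infty$, so that $r=s\asymp(b-a)/b$. In particular, the $N$ intervals $[a,b]$ that meet $[X,2X]$ lie in $[X/2,3X]$, and $N\le3X$. Squaring \eqref{eq:logedge} and using Theorem~\ref{thm:key}(a) gives $\sum(b-a)^4\ll X^3\log^4X$. H\"older's inequality now shows that $N\gg X^{1/3}/(\log X)^{4/3}$.
\end{proof}

\begin{corollary}
There are $\gg X^{1/3}/\log^2X$ primes $p_n\in[X,2X]$ satisfying \eqref{eq:midpoint}, and there are $\gg X^{1/3}/(\log X)^{4/3}$ primes $p_n\in[X,2X]$ satisfying \eqref{eq:good}.
\end{corollary}

It remains to establish Theorem~\ref{thm:key}.

\section{Proof of Theorem \ref{thm:key}}

Let $\psi$ and $\theta$ be Chebyshev's functions. We use Selberg's theorem~\cite{Se} on primes in almost all short intervals, in the form for intervals of fixed length due to Saffari and Vaughan~\cite{SV}: RH implies that
\begin{equation}\label{eq:selberg}
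\int_1^Y\big(\psi(x+h)-\psi(x)-h\big)^2\,dx\ll hY\log^2Y
\end{equation}
uniformly for $Y\ge2$ and $1\le h\le Y$. We first restate this in terms of $E$.

\begin{lemma}\label{lem:variance}
Uniformly for $1\le h\le X$, we have
\[
\int_{X/2}^{3X}\big(E(x+h)-E(x)\big)^2\,dx\ll hX.
\]
\end{lemma}

\begin{proof}
Put $R(x)=\theta(x)-x$. We claim that
\begin{equation}\label{eq:theta}
\int_{X/2}^{3X}\big(R(x+u)-R(x)\big)^2\,dx\ll hX\log^2X\qquad(0<u\le h).
\end{equation}
For $u\le1$ this holds because the integrand is $O(\log^2X)$. For $u\ge1$, let $P=\psi-\theta$. The interval $(x,x+u]$ contains $O(u/\sqrt X+\log X)$ perfect powers, so that
\[
0\le P(x+u)-P(x)\ll\big(u/\sqrt X+\log X\big)\log X.
\]
The integral of $P(x+u)-P(x)$ over $[X/2,3X]$ is at most $uP(4X)\ll u\sqrt X$. The integral of its square is therefore $O(uX\log^2X)$, and \eqref{eq:theta} follows from \eqref{eq:selberg}.

By partial summation,
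\[
E(x+h)-E(x)=\frac{R(x+h)-R(x)}{\log(x+h)}+\int_0^h\frac{R(x+u)-R(x)}{(x+u)\log^2(x+u)}\,du.
\]
By \eqref{eq:theta} and Minkowski's inequality, both terms on the right have norm $O(\sqrt{hX})$ in $L^2[X/2,3X]$.
\end{proof}

The next lemma converts the measure of an exceptional set into a count of primes. Selberg's theorem was used to pass from sets of real numbers to the primes in them by Lichtman, Martin and Pomerance~\cite[Section~3]{LMP}. We need a quantitative version of this device, valid for very short intervals.

\begin{lemma}\label{lem:transfer}
Let $1\le w\le X/2$, let $S$ be a set of primes in $[X,2X]$, and let $U=\bigcup_{p\in S}[p-w,p)$. Then
\[
\#S\ll\frac{|U|}{\log X}+\bigg(\frac{X|U|}{w}\bigg)^{1/2}.
\]
\end{lemma}

\begin{proof}
Each $p\in S$ is counted by $\pi(x+w)-\pi(x)$ for all $x\in[p-w,p)$. Hence
\[
w\,\#S\le\int_U\big(\pi(x+w)-\pi(x)\big)\,dx\le\frac{w|U|}{\log(X/2)}+\int_U|E(x+w)-E(x)|\,dx.
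\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:variance}, the last integral is $O(\sqrt{wX|U|})$.
\end{proof}

For part (a) of the theorem we use the dyadic decomposition of Rademacher and Menshov. It has been applied to the quadratic variation of sums over primes before, in the setting of arithmetic progressions, by Lewko and Lewko~\cite{LL}.

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Define the integer $J$ by $2^J\le X<2^{J+1}$. For real $\tau$, let $\DD(\tau)$ be the collection of those intervals
\[
\big(\tau+k2^j,\ \tau+(k+1)2^j\big]\qquad(k\in\Z,\ 0\le j\le J)
\]
that are contained in $[X/2,3X]$. The members of length $2^j$ depend only on $\tau$ modulo $2^j$, and so by Lemma~\ref{lem:variance},
\[
\frac1{2^J}\int_0^{2^J}\sum_{D\in\DD(\tau)}E(D)^2\,d\tau
\le\sum_{j=0}^J\frac1{2^j}\int_{X/2}^{3X}\big(E(x+2^j)-E(x)\big)^2\,dx\ll X\log X.
\]
We may therefore fix a collection $\DD=\DD(\tau)$ with
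\begin{equation}\label{eq:grid}
\sum_{D\in\DD}E(D)^2\ll X\log X.
\end{equation}

Note that $|E(I)|\le1$ for every interval $I=(x,y]\subset[X/2,3X]$ of length at most~$1$. Thus the members of $\mathcal I$ of length at most $1$ contribute no more than $\sum_{I\in\mathcal I}|E(I)|\le\pi(3X)+\li(3X)\ll X$ to the sum in~(a).

Now let $I\in\mathcal I$ have length greater than $1$; there are at most $3X$ such intervals. The maximal members of $\DD$ contained in $I$ are disjoint. There are at most two of them of each length $2^j$ with $j<J$, and at most five of length $2^J$. The part of $I$ that they leave uncovered is a union of at most two intervals of length at most~$1$. By the Cauchy--Schwarz inequality,
\[
E(I)^2\ll1+\log X\sum_{\substack{D\in\DD\\ D\subset I}}E(D)^2.
\]
No $D$ lies in two members of $\mathcal I$, so summing over $I$ and using \eqref{eq:grid} proves~(a).

For (b), let $S$ be the set of primes in $[X,2X]$ that are not $\lambda$-regular, which we may assume to be nonempty. For each $p\in S$ choose a number $y_p$ at which \eqref{eq:regular} fails. Let $I_p$ be the closed interval with endpoints $p$ and $y_p$, and let $h_p\in[1,2X]$ be its length. Then
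\begin{equation}\label{eq:witness}
\lambda h_p^{1/2}\log X<|E(y_p)-E(p)|\le2h_p,
\end{equation}
the second inequality being trivial. Put $w=\frac1{16}\lambda^2\log^2X$. From \eqref{eq:witness} we get $h_p>4w$, and in particular $1\le w\le X/2$.

By the finite Vitali covering lemma, there is a subset $S'\subset S$ such that the intervals $I_p$ with $p\in S'$ are disjoint, while the concentric intervals of three times their length cover $S$. By \eqref{eq:witness} and part~(a),
\[
\lambda^2\log^2X\sum_{p\in S'}h_p\le\sum_{p\in S'}\big(E(y_p)-E(p)\big)^2\ll X\log^2X.
\]
Since $w<h_p/4$, the set $U$ of Lemma~\ref{lem:transfer} has measure at most $4\sum_{p\in S'}h_p\ll X/\lambda^2$. That lemma now gives
\[
\#S\ll\frac X{\lambda^2\log X}+\bigg(\frac{X^2}{\lambda^2w}\bigg)^{1/2}\ll\frac X{\lambda^2\log X},
\]
which proves~(b).
\end{proof}

\section{Covering the graph by lines}

Let $L(n)$ be the least number of straight lines whose union contains the points $(k,p_k)$ with $k\le n$. Sloane conjectured that $L(n)\ll n/\log n$. Kominers, Mrazovi\'c, Pomerance and Sol\'e~\cite{KMPS} recently proved a much stronger bound, together with estimates for the number of these points on a single line, and they sharpened their results under RH. Their tool is the prime number theorem with a pointwise remainder. If the pointwise bound \eqref{eq:koch} is used in the two arguments below, it confines $L(n)$ between $n^{3/8+o(1)}$ and $n^{7/8+o(1)}$. Theorem~\ref{thm:key} improves both exponents.

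\begin{theorem}\label{thm:lines}
For $n\ge2$ we have
\[
\frac{n^{1/2}}{(\log n)^{5/2}}\ll L(n)\ll(n\log n)^{5/6}.
\]
\end{theorem}

We interchange the coordinates and work with the points $(p,\pi(p))$. Throughout this section we put
\[
\ell=X^{2/3}\log^2X,\qquad\text{so that}\qquad \ell^{3/2}=X\log^3X.
\]

\subsection{The upper bound}
As in \cite{KMPS,Po}, we cover a nearly straight piece of the graph by parallel lines of rational slope.

\begin{lemma}\label{lem:strip}
Let $\sigma$ and $c$ be real, let $W\ge1$, and let $I$ be an interval of length at most $\ell$. If $|\pi(p)-\sigma p-c|\le W$ for all primes $p\in I$, then the points $(p,\pi(p))$ with $p\in I$ lie on $O(\sqrt{\ell W})$ lines.
\end{lemma}

\begin{proof}
If $W>\ell$, use one line for each point. Otherwise let $Q=\sqrt{\ell/W}\ge1$. By Dirichlet's approximation theorem there are integers $a,b$ with $1\le b\le Q$ and $|b\sigma-a|\le1/Q$. As $p$ runs over the primes in $I$, the integer
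\[
b\pi(p)-ap=b\big(\pi(p)-\sigma p-c\big)+(b\sigma-a)p+bc
\]
stays in an interval of length $2QW+\ell/Q=3\sqrt{\ell W}$. Each of its values defines one line.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:lines}]
Divide $(X,2X]$ into $N=\lceil X/\ell\rceil$ intervals $I_j=(u_j,u_{j+1}]$ of equal length, and put
\[
W_j=\sup_{x\in I_j}|E(x)-E(u_j)|+\frac{\ell^2}{X\log^2X}.
\]
By Taylor's theorem for $\li$, Lemma~\ref{lem:strip} applies to $I_j$ with $\sigma=1/\log u_j$, $c=\pi(u_j)-\sigma u_j$ and $W=W_j$. Theorem~\ref{thm:key}(a) gives
\[
\sum_jW_j^2\ll X\log^2X+\frac X\ell\cdot\frac{\ell^4}{X^2\log^4X}\ll X\log^2X.
\]
By H\"older's inequality, the number of lines needed for the primes in $(X,2X]$ is therefore
\[
\ll\ell^{1/2}\sum_jW_j^{1/2}\ll\ell^{1/2}\bigg(\frac X\ell\bigg)^{3/4}\big(X\log^2X\big)^{1/4}=X^{5/6}.
\]
Summing dyadically, we obtain $L(n)\ll p_n^{5/6}\ll(n\log n)^{5/6}$.
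\end{proof}

\subsection{The lower bound}
By Theorem~\ref{thm:key}(b) we can fix an absolute constant $\lambda$ such that at least half of the primes in $[X,2X]$ are $\lambda$-regular. We show that a line through many such primes produces an unusually good rational approximation.

\begin{lemma}\label{lem:rich}
There is an absolute constant $c_0$ with the following property. Let $M\ge1$, and let $q_0<q_1<\dots<q_{2M}$ be $\lambda$-regular primes in $[X,2X]$ such that the points $(q_i,\pi(q_i))$ are collinear. Then there is a reduced fraction $a/b$ such that the prime $p=q_M$ satisfies
\begin{equation}\label{eq:dioph}
1\le b\le\frac{c_0\ell}M\qquad\text{and}\qquad\bigg|\frac ab-\frac1{\log p}\bigg|\le\frac{\lambda\log X}{\sqrt{bM}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $a/b$ be the slope of the line, in lowest terms. The $q_i$ are then congruent modulo~$b$. Putting $s=p-q_0$, $t=q_{2M}-p$ and $u=\min\{s,t\}$, we have $u\ge bM$. Consider the slopes
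\[
\sigma_-=\frac{\li(p)-\li(p-s)}s,\qquad\sigma_+=\frac{\li(p+t)-\li(p)}t.
\]
Both would equal $a/b$ if $\li$ were replaced by $\pi$. Since $p$ is $\lambda$-regular, it follows that
\begin{equation}\label{eq:slopes}
\bigg|\sigma_\pm-\frac ab\bigg|\le\frac{\lambda\log X}{\sqrt u}.
\end{equation}
By concavity $\sigma_+\le1/\log p\le\sigma_-$, and this gives the second assertion in \eqref{eq:dioph}. Moreover $-\li''\gg1/(X\log^2X)$ on $[X,2X]$, so that
\[
\frac u{X\log^2X}\ll\sigma_--\sigma_+\ll\frac{\log X}{\sqrt u}
\]
by \eqref{eq:slopes}. Hence $bM\le u\ll\ell$, which is the first assertion.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:lines}]
We may assume that $n$ is large. Take $X=p_n/2$ and $M=\lceil KX^{1/2}\log^2X\rceil$, where $K\ge1$ is a constant to be chosen; implied constants will not depend on $K$. Call a prime $p\in[X,2X]$ \emph{exceptional} if \eqref{eq:dioph} holds for some reduced fraction $a/b$.

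Let $B$ be a power of $2$ with $1\le B\le c_0\ell/M$, and put $\delta_B=\lambda(\log X)/\sqrt{BM}$. We count the exceptional primes with $B\le b<2B$. The fraction $a/b$ lies within $\delta_B\ll X^{-1/4}$ of $[1/\log2X,\,1/\log X]$, and hence in an interval of length $O(1/\log^2X)$. Distinct fractions with denominators below $2B$ differ by at least $1/(4B^2)$, so there are $O(1+B^2/\log^2X)$ choices for $a/b$.

For each choice, the prime $p$ is confined to an interval of length $O(\delta_BX\log^2X)$. Since $BM\le c_0\ell$, we have $\delta_BX\log^2X\gg\ell\ge X^{2/3}$. The Brun--Titchmarsh inequality~\cite{MV} states that an interval $(y,y+h]$ with $h>1$ contains at most $2h/\log h$ primes, so there are $O(\delta_BX\log X)$ choices for~$p$. Summing over $B$, we find that the number of exceptional primes is
\[
\ll\frac{X\log^2X}{\sqrt M}\sum_B\bigg(\frac1{B^{1/2}}+\frac{B^{3/2}}{\log^2X}\bigg)
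\ll\frac{X\log^2X}{\sqrt M}+\frac{X\ell^{3/2}}{M^2}
\ll X^{3/4}\log X+\frac X{K^2\log X}.
\]

We now fix $K$ so large that at least a quarter of the primes in $[X,2X]$ are $\lambda$-regular and not exceptional. By Lemma~\ref{lem:rich}, no line contains more than $2M$ of the corresponding points. Therefore
\[
L(n)\gg\frac X{M\log X}\gg\frac{X^{1/2}}{K\log^3X},
\]
and the result follows because $X\asymp n\log n$.
\end{proof}

\section{A problem of Erd\H os}

De Bruijn, Erd\H os and Tur\'an considered the function
\[
f(n)=\sum_{q<n}\frac1{n-q},
\]
which measures the density of the primes to the left of $n$ on all scales together. In \cite{Er}, Erd\H os reports that $f$ and $f^2$ both have mean value $1$ over the integers. He remarks that the values of $f$ at the primes are harder to study, and that he could not prove
\begin{equation}\label{eq:erdos}
\sum_{p\le x}f(p)^2\sim\pi(x).
\end{equation}
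This question is recorded in \cite{Bl}, along with others on the extreme values of $f$ that we do not address. We prove \eqref{eq:erdos} in the following stronger form.

\begin{theorem}\label{thm:erdos}
For $x\ge2$ we have
\[
\sum_{p\le x}\big(f(p)-1\big)^2\ll\frac x{\log^2x}.
\]
Consequently $\sum_{p\le x}f(p)^2=\pi(x)+O\big(x/(\log x)^{3/2}\big)$.
\end{theorem}

\begin{proof}
The second assertion follows from the first by the Cauchy--Schwarz inequality, and for the first it suffices to bound the sum over $p\in[X,2X]$. Put $H=\log^4X$, and write $f(p)=f_1(p)+f_2(p)+f_3(p)$, where the three parts contain the terms with
\[
p-q<H,\qquad H\le p-q<X/2,\qquad p-q\ge X/2,
\]
respectively. Clearly $f_3(p)\le2\pi(2X)/X\ll1/\log X$.

For $f_1$ we use the standard upper bound sieve estimates for prime pairs and triples (see \cite[Chapters 2 and 5]{HR}). For distinct positive integers $h,k\le H$, the number of $p\le2X$ with $p-h$ prime is $\ll(h/\varphi(h))X/\log^2X$, and the number with both $p-h$ and $p-k$ prime is $\ll(d/\varphi(d))^2X/\log^3X$, where $d=hk|h-k|$. As $d/\varphi(d)\ll\log H$, expanding the square gives
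\begin{equation}\label{eq:f1}
\sum_{X\le p\le2X}f_1(p)^2\ll\frac X{\log^2X}\sum_{h\le H}\frac1{h\varphi(h)}+\frac{X\log^4H}{\log^3X}\ll\frac X{\log^2X}.
\end{equation}

For $f_2$, let $\lambda(p)$ be the least $\lambda\ge1$ for which $p$ is $\lambda$-regular. We have
\[
f_2(p)=\int_H^{X/2}\frac{dh}{h\log(p-h)}+\int_{(p-X/2,\,p-H]}\frac{d\big(E(t)-E(p)\big)}{p-t}.
\]
In the first integral $\log(p-h)=\log X+O(1)$, so its value is $1+O(\log\log X/\log X)$. Integrating the second by parts and applying \eqref{eq:regular}, we see that it is
\[
\ll\lambda(p)\log X\bigg(H^{-1/2}+\int_H^\infty h^{-3/2}\,dh\bigg)\ll\frac{\lambda(p)}{\log X}.
\]
Trivially $\lambda(p)\le\sqrt X$. By Theorem~\ref{thm:key}(b), the primes with $2^j<\lambda(p)\le2^{j+1}$ contribute $O(X/\log X)$ to $\sum\lambda(p)^2$ for each $j\ge0$, and so do the primes with $\lambda(p)=1$. Hence $\sum_{X\le p\le2X}\lambda(p)^2\ll X$, and
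\[
\sum_{X\le p\le2X}\big(f_2(p)+f_3(p)-1\big)^2\ll\frac{X(\log\log X)^2}{\log^3X}+\frac X{\log^2X}\ll\frac X{\log^2X}.
\]
Together with \eqref{eq:f1}, this proves the theorem.
\end{proof}

\section{The expected exponents}\label{sec:other}

We close with some remarks that are purely heuristic. Over distances $h$ near $x^{2/3}$, one expects $E(x+h)-E(x)$ to behave like a Brownian motion with variance of order $h/\log x$. The graph of $\pi$ then resembles a Brownian motion with a parabolic drift of size $h^2/(x\log^2x)$, a process whose concave majorant was studied by Groeneboom~\cite{Gr}. The noise and the drift balance when $h\asymp x^{2/3}\log x$, which suggests that
\[
C(x)\asymp\frac{x^{1/3}}{\log x}.
\]
If so, Theorem~\ref{thm:convex} misses the truth by one factor of $\log x$. This would also account for the numerical evidence: on a log-log plot the function $x^{1/3}/\log x$ has slope $1/3-1/\log x$, which lies between $0.28$ and $0.30$ throughout the range $10^9\le x\le10^{12}$.

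In the same model, the best line through a typical point of the graph has a slope with denominator $x^{1/6+o(1)}$ and contains $x^{1/6+o(1)}$ points of the graph. We therefore expect that $L(n)=n^{5/6+o(1)}$. To prove either prediction one would have to show that $E$ is seldom much smoother than a Brownian motion. Theorem~\ref{thm:key} bounds the fluctuations of $E$ only from above, and we leave both questions open.

\end{document}
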